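\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\ol}{\overline}
\newcommand{\ms}{\mathscr}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Per}{\operatorname{Per}}
\begin{document}

\title[The equations of double solid twistor spaces]{Which quartics come from twistor spaces of generic double solid type on $n\mathbb{CP}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Honda showed that generic Moishezon twistor spaces on $4\CP^2$, and their analogues on $n\CP^2$, are birational to double covers of a scroll branched along a quartic $h_1h_2h_3h_4=Q^2$. For the generic type and every $n\ge4$ we determine exactly which equations occur. The coefficients are characters of ${\rm Spin}(8)$ evaluated on a holomorphic map from the upper half plane to the quotient of a Cartan subalgebra by the Weyl group. In general this map is specified by $n-2$ boundary points, four interior points and a factorization of a Coxeter element into reflections. Conversely, we prove that each such equation with smooth general fiber comes from a twistor space.
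\end{abstract}
\maketitle

\section{Introduction}

Poon \cite{P92} and Kreussler--Kurke \cite{KK} showed that a generic Moishezon twistor space on $3\CP^2$ is a small resolution of a quartic double solid. Honda \cite{H10} found the counterpart on $4\CP^2$. Its anticanonical map has degree two over the scroll $z_0^2=z_1z_2$ in $\CP^4$, and the branch divisor is cut out by
\begin{equation}\label{honda}
z_0z_3z_4f=Q^2
\end{equation}
with $f$ linear and $Q$ quadratic. He later obtained equations of the shape $h_1h_2h_3h_4=Q^2$ for all twistor spaces of double solid type on $n\CP^2$ \cite{H14,H23}.

These are necessary conditions, and they are far from sufficient. The equation \eqref{honda} has 15 effective parameters, while the twistor spaces have 9. In \cite{H10} the difference is accounted for by six extra nodes, but this constraint is not solved and no converse is proved. On $3\CP^2$ a converse is known when there is a circle action \cite{H07}; without symmetry there are the partial results \cite{Ha,KS}.

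In this paper we solve the constraint and prove the converse, for the spaces of \cite{H10} and their analogues for all $n\ge4$.

Put $k=n-2$. By a \emph{fan} we mean the fan $\Sigma=(u_j)_{j\in\mathbb Z/2k}$ of a smooth complete toric surface, with
$$\det(u_j,u_{j+1})=-1,\quad u_{j+k}=-u_j,\quad u_1=(0,1),\quad u_b=(1,0)$$
for some $2\le b\le k$. Let $C_j$ be the boundary curves and $\ol C_j:=C_{j+k}$. Blow up three points on each of $C_1,\ol C_1$ and one point on each of $C_b,\ol C_b$, away from the nodes of the boundary. Centers which are infinitely near along the boundary are allowed. A twistor space on $n\CP^2$ is of \emph{generic double solid type} if a real irreducible member of $|F|$, $F=K^{-1/2}$, is biholomorphic to such a surface. For $n=4$ this is the situation of \cite{H10}.

Let $V=\mathbb R^4$ have coordinates $\varphi_0,\dots,\varphi_3$ and inner product $2\sum\varphi_\mu\varphi'_\mu$. The forms $\pm2\varphi_\mu$ and $\pm\varphi_0\pm\varphi_1\pm\varphi_2\pm\varphi_3$ are a root system of type $D_4$, with simple roots
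$$r_i=2\varphi_i\quad(i=1,2,3),\qquad r_4=\varphi_0-\varphi_1-\varphi_2-\varphi_3 .$$
Let $s_1,\dots,s_4$ be the simple reflections, $W$ the Weyl group and $\Delta$ the product of all roots. With $a_\mu=2\cosh\varphi_\mu$ and $\{i,i',i''\}=\{1,2,3\}$, the functions
$$\chi_i=a_0a_i+a_{i'}a_{i''},\qquad \chi_4=a_0a_1a_2a_3+\textstyle\sum_{\mu}a_\mu^2+4$$
are $W$-invariant. Up to an additive constant they are the fundamental characters of ${\rm Spin}(8)$. For $t=(t_1,t_2,t_3)$ with $t_1t_2t_3=1$ put $\tau=\sum t_i^2$, $\tau'=\sum t_i^{-2}$ and $c_i=t_{i'}/t_{i''}+t_{i''}/t_{i'}$. Our equation is
\begin{equation}\label{main}
\begin{gathered}
w^2=Q^2+4h_1h_2h_3,\\
h_i=t_ix+t_i^{-1}y-\chi_i-c_i-t_i^3-t_i^{-3},\\
Q=-xy+2\tau'x+2\tau y+\chi_4-\textstyle\sum_i c_i(\chi_i+2c_i).
\end{gathered}
\end{equation}

Take real numbers $\lambda_1<\dots<\lambda_k$, called \emph{corners}. They divide $\RP^1$ into intervals $I_j=(\lambda_{j-1},\lambda_j)$, with $\infty\in I_1$. Put $d_{jl}=|\det(u_j,u_l)|$. On the upper half plane $\HH$ define
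$$H_j(\lambda)=\pi\sqrt{-1}\,d_{j1}+\sum_{l=1}^k(d_{jl}-d_{j,l+1})\log(\lambda-\lambda_l),$$
and define $\Phi_0:\HH\to V_\CC$ by $r_i(\Phi_0)=H_1$ $(i=1,2,3)$ and $r_4(\Phi_0)=H_b$. A holomorphic map $\Phi:\HH\to V_\CC/W\simeq\CC^4$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] near each point of $\RP^1$ it has a lift $\Phi_0+\Psi$, where $\Psi$ is holomorphic across $\RP^1$ and real on $\RP^1$;
\item[(A2)] $\Delta(\Phi)$ has no zero on the intervals $I_j$.
\end{itemize}
By reflection, the $\chi_p(\Phi(\lambda))$ are then real rational functions of $\lambda$ with poles only at the corners. Let $\ms P(\Sigma)$ be the set of triples $((\lambda_l),\Phi,t)$ with $\Phi$ admissible and $|t_i|=1$. For such a triple, \eqref{main} defines a threefold $\ms X(\Phi,t)$ fibered over the $\lambda$-line, with the real structure $(\lambda,x,y,w)\mapsto(\ol\lambda,\ol y,\ol x,-\ol w)$. Clearing the poles of the $\chi_p$ turns it into a double cover of a scroll of planes, branched along a quartic $h_0h_1h_2h_3=Q^2$.

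\begin{theorem}\label{thm}
Let $n\ge4$.
\begin{enumerate}
\item[(i)] A twistor space $Z$ of generic double solid type on $n\CP^2$ gives rise to a fan $\Sigma$ and a point of $\ms P(\Sigma)$ such that $Z$ is birational to $\ms X(\Phi,t)$. The birational map respects the real structures and takes $|F|$ to the fibration by $\lambda$. The general fiber of $\ms X(\Phi,t)$ is smooth.
\item[(ii)] Conversely, for every fan $\Sigma$, every point of $\ms P(\Sigma)$ for which the general fiber of $\ms X(\Phi,t)$ is smooth arises in this way from a twistor space, which is unique up to isomorphism.
\item[(iii)] $\ms P(\Sigma)$ is a connected real analytic manifold of dimension $n+8$. The function $\Delta(\Phi)$ always has four zeros in $\HH$. Given the corners and any four distinct points of $\HH$, the admissible maps with these zeros correspond bijectively to the $162$ factorizations of a Coxeter element into four reflections. Such maps are dense, and for them the general fiber is smooth for every $t$.
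\end{enumerate}
\end{theorem}

Three parameters come from the choice of the coordinate $\lambda$, so the twistor spaces depend on $n+5$ parameters. For $n=4$ we move the corners to $0$ and $\infty$ and put $(z_1,z_2,z_3,z_4)=z_0(\lambda,\lambda^{-1},x,y)$. Then $h_i$ and $Q$ become linear and quadratic forms, and the main theorem of \cite{H10} is sharpened to an equivalence.

\begin{corollary}\label{cor}
The branch divisors of the anticanonical maps of the twistor spaces in \cite{H10} are, up to real projective equivalence, exactly the divisors $Q^2+4z_0h_1h_2h_3=0$ on the scroll $z_0^2=z_1z_2$ for which $\Phi$ is admissible, $|t_i|=1$ and the general plane of the scroll meets the divisor in a smooth curve.
\end{corollary}

In Section 2 we derive \eqref{main} for a single surface. In Section 3 we study admissible maps. In Section 4 we show that the period map of the pencil $|F|$ is admissible, which gives (i). We prove (ii) by a continuity method. Section 5 gives nonemptiness and openness, and Section 6 gives closedness. The twistor lines which meet the base curve of $|F|$ are explicit, and an inequality for $\Phi$ keeps them from degenerating. All other twistor lines are then controlled by the maximum principle for a scalar-flat K\"ahler metric.

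Periods of anticanonical pairs go back to Looijenga \cite{Lo}; see also \cite{GHK}. The function $\Phi_0$ is modeled on Joyce's toric construction \cite{J}, and the identity \eqref{CC} is a special case of a computation of Chen--Cheng \cite{CC}. We do not treat the more degenerate types in \cite{H23}, whose del Pezzo fibers are all singular.

\medskip\noindent
{\bf Notations and Conventions.} The real structure is $\sigma$, and $\ol D=\sigma(D)$. The base 4-manifold is $M$. The index $i$ runs over $1,2,3$ and $p$ over $1,\dots,4$. We keep the same letter for a curve and its strict transform. Positivity of a 1-form on $\RP^1$ refers to increasing $\lambda$.

\section{The rational surfaces and their equations}

\subsection{The equation of a single surface}
Let $X,Y$ be the torus coordinates, so that $Y$ vanishes on $C_1$ and $X$ on $C_b$. For $\varphi\in V_\CC$ put $m_\mu=e^{\varphi_\mu}$ and $\eta=e^{-r_4(\varphi)}$. Let $S(t,\varphi)$ be the blowup of the toric surface at
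$$X=t_im_i\text{ on }C_1,\quad X=t_i/m_i\text{ on }\ol C_1,\quad Y=\eta\text{ on }C_b,\quad Y=1\text{ on }\ol C_b .$$
Let $e_i,\ol e_i,e_4,\ol e_4$ be the corresponding total exceptional classes, and $C=\sum C_j$ the anticanonical cycle. All the surfaces in the Introduction are of this form.

Contracting the components of $C$ other than $C_1,\ol C_1$, we obtain a weak del Pezzo surface of degree two. On it $C_1+\ol C_1$ is a pair of $(-1)$-curves meeting transversally at two points. The anticanonical model is a double plane, whose branch quartic touches the line at infinity at two smooth points. So its affine part can be written as
\begin{equation}\label{normal}
w^2=(xy)^2+4(x^3+y^3)+(\text{terms of degree}\le2).
\end{equation}
Indeed the coefficients of $x^3$ and $y^3$ are nonzero by smoothness, and translations remove $x^2y$ and $xy^2$. We call $x,y,w$ \emph{normal coordinates}. They contract exactly the $(-2)$-curves of $S\setminus C$. They are unique up to $(x,y)\mapsto(\omega x,\omega^2y)$ with $\omega^3=1$, the exchange of $x$ and $y$, and the sign of $w$. Hence in a family over a simply connected base they extend from any one fiber, also if some fibers have Du Val singularities away from $C$.

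Put $A=\prod(X-t_im_i)$ and $A'=\prod(X-t_i/m_i)$, and define
\begin{equation}\label{xy}
\begin{aligned}
x&=\frac A{XY}+\frac{A'Y}X-2X^2+X\sum t_ia_i+\frac{a_0}X,\\
y&=-\frac A{m_0X^2Y}-\frac{m_0A'Y}{X^2}-\frac2{X^2}+\frac1X\sum\frac{a_i}{t_i}+a_0X,\\
G_i&=(X-t_{i'}m_{i'})(X-t_{i''}m_{i''})-Y(X-t_i/m_i)(X-m_0t_i^{-2}),\\
G'_i&=(X-t_im_i)(X-m_0^{-1}t_i^{-2})-Y(X-t_{i'}/m_{i'})(X-t_{i''}/m_{i''}),\\
w_+&=\frac{G_1G_2G_3}{m_0X^3Y^2},\qquad w_-=\frac{m_0G'_1G'_2G'_3}{X^3Y},\qquad w=w_++w_- .
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:eq}
These functions are normal coordinates on $S(t,\varphi)$ and satisfy \eqref{main}.
\end{proposition}

\begin{proof}
Expansion gives $h_i=t_iG_iG_i'/(X^2Y)$, so $w_+w_-=h_1h_2h_3$. Both $G_i$ and $G_i'$ vanish at the centers on $C_b,\ol C_b$, and each vanishes at three of the other six centers. From this we see that $h_i$ and $w_\pm$ are regular on $S\setminus C$. The same then holds for $x,y$, first for general $t$ and then by continuity.

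We show $w_+-w_-=Q$. On both sides the coefficient of $Y^{-2}$ is $A^2/(m_0X^3)$, and that of $Y^{-1}$ is $A/X^3$ times
$$-\Big(m_0+\frac3{m_0}\Big)X^3+\Big(2\tau'+\frac{\sum t_ia_i}{m_0}\Big)X^2-\Big(\sum\frac{a_i}{t_i}+\frac{2\tau}{m_0}\Big)X+3+\frac1{m_0^2}.$$
Both sides are invariant under $(Y,\varphi)\mapsto(1/Y,-\varphi)$, so the coefficients of $Y$ and $Y^2$ agree as well. The difference is thus a Laurent polynomial in $X$. It is regular along $e_4$ and $\ol e_4$, hence constant. The constant term of $w_+-w_-$ is $-2\sum c_i(\chi_i+c_i)$, and that of $-xy+2\tau'x+2\tau y$ is $-\chi_4-\sum c_i\chi_i$. So the difference is zero, and \eqref{main} follows.

The right-hand side of \eqref{main} has the form \eqref{normal}. Since $x,y$ have simple poles and $w$ has double poles along $C_1+\ol C_1$, they give the anticanonical model.
\end{proof}

If $|t_i|=1$, the $m_\mu$ are real and $\eta<0$, then $(X,Y)\mapsto(1/\ol X,\eta/\ol Y)$ acts by $(x,y,w)\mapsto(\ol y,\ol x,-\ol w)$. We also need the elementary transformations
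\begin{equation}\label{elem}
(X,Y)\mapsto\Big(X,\;Y\frac{X-t_i/m_i}{X-t_im_i}\Big),\qquad
(X,Y)\mapsto\Big(\eta^{1/2}X\frac{Y-1}{Y-\eta},\;\frac Y\eta\Big).
\end{equation}
They take $S(t,\varphi)$ to $S(t,s_i\varphi)$ and $S(t,s_4\varphi)$ respectively, isomorphically near $C$. They preserve the leading term $A/(XY)$ of $x$ along $C_1$, and hence they preserve $x,y,w$.

\subsection{Periods}\label{ss:per}
On each $C_j$ choose a coordinate $z_j$ with zero at $C_j\cap C_{j+1}$ and pole at $C_{j-1}\cap C_j$. For a divisor supported on the smooth part of $C$, take the product of the coordinates of its points, with multiplicities. This defines a homomorphism $\Per:{\rm Pic}\,C\to\CC^*$, which we apply to divisor classes on $S$ by restriction.

Let $f_j$ be the fiber class of the toric ruling which has $C_j,\ol C_j$ as sections. Put
$$\rho_i=f_1-e_i-\ol e_i,\qquad\rho_4=f_b-e_4-\ol e_4,\qquad\alpha_i=e_i-\ol e_i .$$
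Let $C^\perp\subset H^2(S,\mathbb Z)$ be the lattice orthogonal to all $C_j$. It is negative definite, since $C$ supports a divisor of positive square, and it has rank six. Over $\QQ$ it is the orthogonal sum of the span of the $\alpha_i-\alpha_{i'}$ and the span of the $\rho_p$. The $\rho_p$ have intersection matrix $-\langle r_p,r_{p'}\rangle$. The first summand contains no integral class of square $-2$, and those in the second are the roots of $D_4$. Directly from the definition,
\begin{equation}\label{per}
\Per\rho_p=e^{-r_p(\varphi)},\qquad\Per(\alpha_i-\alpha_{i'})=t_i^2/t_{i'}^2 .
\end{equation}

\section{Admissible maps}

\subsection{Boundary behavior}
The imaginary part of $H_j$ equals $\pi d_{jl}$ on $I_l$, so it is positive on $\HH$. On $I_j$ the function $H_j$ is real, $dH_j>0$, and $H_j$ runs from $-\infty$ to $+\infty$. On $I_j$ we have $\im\Phi_0=v_j$, where $v_j$ is the dominant vector with
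$$r_i(v_j)=\pi d_{1j},\qquad r_4(v_j)=\pi d_{bj}.$$
A lift as in (A1) will be called a \emph{boundary lift}. Two boundary lifts on $I_j$ differ by an element of the stabilizer of $v_j$. This is $\langle s_1,s_2,s_3\rangle$ for $j=1$, $\langle s_4\rangle$ for $j=b$, and trivial otherwise. In particular the boundary lift at a corner is unique.

\begin{proposition}\label{prop:adm}
Let $\Phi$ be admissible.
\begin{enumerate}
\item[(i)] The monodromy of the lifts of $\Phi$ along $\RP^1$ is a Coxeter element $\mathbf c$, independent of $\Phi$.
\item[(ii)] $\Delta(\Phi)$ has exactly four zeros in $\HH$, counted with multiplicity.
\item[(iii)] Boundary lifts satisfy $\langle v_j,d(\Phi-\Phi_0)\rangle\le0$ on $I_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For the boundary lifts at the two ends of $I_1$, the function $r_i(\Phi)$ tends to $-\infty$ and $+\infty$ respectively. By (A2) it does not vanish on $I_1$. So the continuation of the first lift differs from the second by $s_1s_2s_3$. In the same way $I_b$ contributes $s_4$, and the other intervals contribute nothing.

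(ii) Since $\im\Phi_0$ lies in the open dominant chamber, $\Delta(\Phi_0)$ has no zero in $\HH$. Apply the argument principle to
$$\Delta(\Phi)/\Delta(\Phi_0)=\textstyle\prod_{r>0}\big(r(\Phi)/r(\Phi_0)\big)^2 .$$
If $r(v_j)>0$, both $r(\Phi)$ and $r(\Phi_0)$ lie in $\HH$ along $I_j$, so their ratio has an argument in $(-\pi,\pi)$. The sum of these arguments does not depend on the boundary lift. It is continuous at the corners, because there each ratio either tends to $1$ or is a quotient of two continuous functions with values in $\HH$. So these factors contribute nothing.

The remaining factors are those of $r_1,r_2,r_3$ on $I_1$ and of $r_4$ on $I_b$. Each is positive, tends to $1$ at both ends, and has one double pole. Indenting the contour into $\HH$ at these four poles gives the total variation $8\pi$.

(iii) The function $\max_{v\in Wv_j}\langle v,\im\Phi\rangle$ is single-valued, bounded and subharmonic on $\HH$. On $I_l$ it equals $\langle v_j,v_l\rangle$, as both vectors are dominant. So it is at most $\langle v_j,\im\Phi_0\rangle$. Thus $\im\langle v_j,\Phi-\Phi_0\rangle\le0$ near $I_j$, with equality on $I_j$, and the Cauchy--Riemann equations give the claim.
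\end{proof}

We base all monodromies at the boundary lift near $\lambda_k$.

\begin{lemma}\label{lem:uc}
\begin{enumerate}
\item[(i)] Two admissible maps with the same corners and the same monodromy outside a finite set coincide.
\item[(ii)] Suppose the corners of admissible maps $\Phi_\nu$ converge to distinct points, and the zeros of $\Delta(\Phi_\nu)$ stay in a compact subset of $\HH$. Then a subsequence converges, together with its boundary lifts, to an admissible map.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The difference $\psi$ is a $V_\CC$-valued function with the same monodromy, and it is real on $\RP^1$. Then $|\im\psi|$ is bounded and subharmonic with zero boundary values. So $\psi$ is constant. It is fixed by $\mathbf c$, hence zero.

(ii) By the maximum principle $|\im\Phi_\nu|\le\max|v_j|$. So $d\Phi_\nu$ is bounded on a fixed circle around the zeros. Its integral over the circle is $(\mathbf c-1)\Phi_\nu$, and $\mathbf c-1$ is invertible. Hence $\Phi_\nu$ is bounded on the circle. By reflection the functions $\Psi$ in (A1) are bounded on fixed neighborhoods of the points of $\RP^1$, and inside the circle we apply the maximum principle in $V_\CC/W$. So a subsequence converges. The limit satisfies (A2) by Hurwitz's theorem, since each $r_p(\Phi)$ is unbounded near the ends of the relevant interval.
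\end{proof}

\subsection{The parameter space}
We call $\Phi$ \emph{simple} if the four zeros of $\Delta(\Phi)$ are distinct.

\begin{proof}[Proof of Theorem \ref{thm} (iii)]
We use that $\ms P(\Sigma)\ne\emptyset$, which is proved independently in Proposition \ref{prop:exist}.

Glue $\HH\times V_\CC/W$ and its mirror image to charts along $\RP^1$ with fiber coordinate $\Psi$. Near the graph of $\Phi$ this gives a complex manifold over $\CP^1$ with a real structure, and it depends holomorphically on the corners. The admissible maps near $\Phi$ are the real sections near the given one.

Let $\ms N$ be the normal bundle of this section. Let $\ms N'\subset\ms N$ be the subsheaf which equals $\ms N$ near $\RP^1$, and which over $\HH$ and its mirror image is generated by the gradients of four basic invariants of $W$. Sections of $\ms N'$ over $\HH$ are locally bounded $V_\CC$-valued functions with the monodromy of $\Phi$. So $H^0(\ms N')=0$, by the proof of Lemma \ref{lem:uc} (i).

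The square of the Jacobian of the basic invariants is a constant multiple of $\Delta$. By Proposition \ref{prop:adm} (ii) it follows that $(\det\ms N')^2\simeq\ms O(-8)$, and that $\ms N/\ms N'$ has length $8$. Hence $\chi(\ms N')=0$ and $H^1(\ms N')=0$. Therefore $H^1(\ms N)=0$ and $h^0(\ms N)=8$. By Kodaira's theorem \cite{Ko}, $\ms P(\Sigma)$ is a real analytic manifold of dimension $k+8+2$, and it has local complexifications over which all the data are holomorphic.

For fixed corners, the map from $\Phi$ to the zero divisor of $\Delta(\Phi)$ is an analytic map between 8-manifolds. It has finite fibers by Lemma \ref{lem:uc} (i). So simple maps are dense.

The monodromy of a simple map at each zero is a reflection. Thus the simple maps are sent to the space of corners, four distinct points of $\HH$, and factorizations of $\mathbf c$ into four reflections. This map is injective by Lemma \ref{lem:uc} (i), open by invariance of domain, and closed by Lemma \ref{lem:uc} (ii). By Deligne's theorem the braid group acts transitively on the factorizations \cite[\S1.6]{Be}, and their number is $4!\,6^4/|W|=162$. So the target is connected and the map is bijective. It follows that the simple locus and $\ms P(\Sigma)$ are connected, and that a simple map has monodromy group $W$.

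Finally let $\Phi$ be simple, and suppose the general fiber is singular. Then one of the finitely many $(-2)$-classes in $C^\perp$ has period identically $1$. By Section \ref{ss:per}, some nonzero linear form is constant along a branch of $\Phi$. By continuation so are all its $W$-translates. Then $\Phi$ is constant, which is absurd.
\end{proof}

\section{Analysis of the pencil on the twistor spaces}

\subsection{Toric models of the members}
Let $Z$ be of generic double solid type. The given member $S$ has $h^0(K_S^{-1})=1$. Indeed for $k=2$ the curves $C_1,\ol C_1$ are fixed components and the rest of $C$ is rigid, and the other cases are blowups of this one. So $|F|$ is a pencil $\{S_\lambda\}$ with base locus $C$. We use the following known facts.
\begin{itemize}
\item A real irreducible member is smooth. The twistor lines in it are exactly the real members of a ruling \cite{PP}.
\item We have $\sigma(C_j)=C_{j+k}$, and there are exactly $k$ reducible members $D_l+\ol D_l$, all real. The two components meet transversally along the twistor line $L_l$ through $C_l\cap C_{l+1}$, and $D_l\supset C_{l+1}\cup\dots\cup C_{l+k}$ (\cite{Kr}, \cite[\S3]{HK}).
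\item $D_l$ is an $n$-fold blowup of $\CP^2$, and $L_l$ comes from a line missing the centers \cite[\S1]{P92}.
\end{itemize}

Let $\lambda_l$ be the parameter of $D_l+\ol D_l$. A twistor line meeting $C$ lies in a unique real member. The members obtained in this way from $C_j$ minus its nodes fill an interval $I_j$ with ends $\lambda_{j-1},\lambda_j$. These intervals are distinct, since a twistor line meets only one conjugate pair of components. So we may choose the coordinate $\lambda$ as in the Introduction.

For $\lambda\in I_j$, an \emph{adapted model} of $S_\lambda$ is a real birational morphism to a toric surface which maps $C$ isomorphically to the boundary, and the twistor lines to fibers of class $f_j$.

\begin{proposition}\label{prop:real}
Each real irreducible member has an adapted model. After renumbering $C$, it exhibits the member as $S(t,\varphi)$ for some fan. The exceptional classes are unique, except for the replacements $e_i\mapsto f_1-\ol e_i$ on $I_1$ and $e_4\mapsto f_b-\ol e_4$ on $I_b$.
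\end{proposition}

\begin{proof}
The ruling has the sections $C_j,\ol C_j$, and the rest of $C$ lies in two conjugate fibers. A component of these fibers which meets $C$ but is not in $C$ is a $(-1)$-curve. Contract such curves successively. The other singular fibers are non-real chains joining $C_j$ to $\ol C_j$. In each of them contract all components but one, symmetrically under $\sigma$. The result is toric. Every adapted model arises so, which gives the uniqueness statement.

Since $K^2=8-2n$, there are four conjugate pairs of centers. They do not all lie on one pair of components, because $C^\perp$ has rank six. A pair on $C_l\cup\ol C_l$ gives a $(-2)$-class $f_l-e-\ol e$ in $C^\perp$, and two such classes, for $l$ and $l'$, have intersection number $d_{ll'}$. So these four classes form a connected Dynkin diagram which is a complete multipartite graph. The only one is $D_4$. Thus three pairs lie on one pair of components, the fourth lies on another, and the determinant of the two directions is $\pm1$.
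\end{proof}

Let $\hat Z\to Z$ be the successive blowup along $C_1\cup\ol C_1,\dots,C_k\cup\ol C_k$, with exceptional divisors $E_j$. Near a node of $C$ the pencil is generated by $\xi_3$ and $\xi_1\xi_2$ in suitable coordinates. Hence $\lambda$ is a morphism on $\hat Z$, and its fibers off the corners are the $S_\lambda$, which are smooth along $C$. The fiber over $\lambda_l$ is $D_l+\ol D_l$, where at each point of $L_l\cap C$ one of the two components has been blown up. This fiber and the $E_j$ have simple normal crossings.

\begin{proposition}\label{prop:corner}
Over a small disk around $\lambda_l$, the space $\hat Z$ is obtained from an open subset of a toric threefold by blowing up sections which lie in the $E_j$ and avoid $L_l$. This induces adapted models on the nearby real members. For these models $\Per f_j$ has order $d_{j,l+1}-d_{jl}$ at $\lambda_l$, and $\Per(e_p+\ol e_p)$ has order zero.
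\end{proposition}

\begin{proof}
The cycle $L_l+(C\cap D_l)$ is anticanonical on $D_l$, and its image in $\CP^2$ is a triangle. Contract successively the exceptional curves of $D_l\to\CP^2$ which are not in $C$; at each step one of them is a $(-1)$-curve meeting $C$. We obtain a toric surface. Let $u_{l+1},\dots,u_{l+k}$ be the vectors of the components of $C\cap D_l$, and put $u_{j+k}=-u_j$. The vector of $L_l$ is $u_l-u_{l+1}$. The contracted curves and their conjugates avoid $L_l$. So they deform to the nearby fibers and can be contracted in the family \cite{Ko,FN}.

On the contracted family, for $\theta\in{\rm Hom}(\mathbb Z^2,\mathbb Z)$, consider the divisor
$$\textstyle\sum_j\theta(u_j)E_j+\theta(u_l-u_{l+1})\ol D_l .$$
It restricts to a principal divisor on $D_l$. After subtracting a multiple of the fiber, it does so on $\ol D_l$ too. The central fiber has $H^1(\ms O)=0$, so near it this is the divisor of a meromorphic function $\xi_\theta$. Monomials in the $\xi_\theta$ and $\lambda-\lambda_l$ are local coordinates along each stratum, so the family is toric.

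As $\lambda\to\lambda_l$, the twistor lines in $S_\lambda$ tend to $L_l$. So they miss the contracted curves, and the models are adapted.

Suppose $C_j\subset D_l$; otherwise use $\ol C_j$. Take $\theta=-\det(u_j,\cdot)$, so that $\theta(u_l-u_{l+1})=d_{j,l+1}-d_{jl}=:o$. Up to units in $\lambda$ we have $z_j=\xi_\theta$ on $E_j$ and $z_{j+k}=(\lambda-\lambda_l)^o/\xi_\theta$ on $E_{j+k}$. Hence $\Per f_j$ has order $o$. The centers stay away from the nodes, which gives the last claim.
\end{proof}

Adapted models extend to nearby members. So the fan $\Sigma$, and the components carrying the centers, are the same along all of $\RP^1$.

\subsection{The period map}

\begin{proof}[Proof of Theorem \ref{thm} (i)]
\emph{The boundary.} In an adapted model over $I_j$, the real structure is $(X,Y)\mapsto(\kappa_1/\ol X,\kappa_2/\ol Y)$ with real $\kappa_1,\kappa_2$. It has no fixed point, and the ruling $f_j$ has real fibers. This forces $\kappa_1$ and $\kappa_2$ to have the signs $(-1)^{d_{1j}}$ and $(-1)^{d_{bj}}$. Since $\sigma(e_p)=\ol e_p$, the periods $\Per\rho_i$ and $\Per\rho_4$ are real with these signs. So we can define $\Phi$ near $I_j$ by
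$$r_p(\Phi)=-\log\Per\rho_p,\qquad\im\Phi=v_j\ \text{ on }I_j .$$
By Proposition \ref{prop:corner}, $\Phi-\Phi_0$ extends holomorphically across the corners. A change of adapted model replaces $\Phi$ by $s_p\Phi$, by \eqref{elem}. Thus we have boundary lifts as in (A1). No center lies on a real fiber, since twistor lines are irreducible. This means $r_i(\Phi)\ne0$ on $I_1$ and $r_4(\Phi)\ne0$ on $I_b$, which is (A2). As in Proposition \ref{prop:adm} (i), the monodromy along $\RP^1$ is $\mathbf c$.

After rescaling $X$ and $Y$ we have $S_\lambda=S(t,\Phi(\lambda))$ with $|t_i|=1$. The pullback $H^2(M,\QQ)\to H^2(S_\lambda,\QQ)$ is injective. Its image consists of all classes $\delta$ with $\ol\delta=-\delta$, as both spaces have dimension $n$. So multiples of the $\alpha_i$ come from line bundles on $Z$. By \eqref{per} and \eqref{elem}, $t$ is constant along $\RP^1$.

\emph{The singular members.} Let $S'$ be the minimal resolution of the normalization of an irreducible member. Then $-K_{S'}=C+C'$, where $C'\ge0$ is disjoint from $C$. The rational curves $C_j$ support a divisor of positive square, so $S'$ is regular and hence rational. On a rational surface anticanonical divisors are connected. Thus $C'=0$, and the member has only Du Val singularities.

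We have $e(Z)=2n+4$ and $e(C)=2k$, so $e(Z\setminus C)=8$. For smooth members, and also for reducible ones, $e(S_\lambda\setminus C)=8$. Hence $8=2\cdot8-\mu$, where $\mu$ is the sum of the Milnor numbers of the irreducible members. So $\mu=8$, and the sum over $\HH$ is four.

\emph{Extension to $\HH$.} Transport the classes $\rho_p$ over the smooth members in $\HH$. Their span is invariant under monodromy, being the orthogonal complement of the $C_j$ and the $\alpha_i-\alpha_{i'}$. So $\Phi$ continues to a multivalued function with affine monodromy.

Near a singular member, take a simultaneous resolution after a finite base change \cite{Br}. On it the periods are holomorphic and nonzero. So $\Phi$ has a limit there, and the local monodromy $\gamma$ fixes this limit. The vanishing cycles are orthogonal to the $C_j$ and to the classes from $Z$, so they are roots of $D_4$. Hence the linear part of $\gamma$ lies in $W$, and the fixed affine subspace of $\gamma$ has codimension at most the Milnor number of the member.

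The product of the local monodromies is $\mathbf c$, and $\mathbf c-1$ is invertible. So the normal spaces of their fixed subspaces span $V_\CC$. The codimensions add up to at most four, so these normal spaces are independent and the fixed subspaces have a common point. This point is fixed by $\mathbf c$, so it is the origin. Therefore the monodromy lies in $W$, and $\Phi:\HH\to V_\CC/W$ is admissible.

\emph{The equation.} The normal coordinates \eqref{xy} along $\RP^1$ extend over $\HH$ and its mirror image, and \eqref{main} holds everywhere by the identity theorem. They are meromorphic at the corners by Proposition \ref{prop:corner}. This gives the birational map to $\ms X(\Phi,t)$. In particular $Z$ is Moishezon.

Suppose the general fiber is singular. Then the $(-2)$-curves disjoint from $C$ sweep out a divisor $G$. The real divisor $G+\ol G$ is equivalent to a multiple of $F$. Its restriction to a general real member is a nonzero effective sum of curves in $C^\perp$, plus a combination of the $C_j$. This cannot be equivalent to a multiple of $C$, because $C^\perp$ is definite.
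\end{proof}

We say that $Z$ \emph{realizes} the point of $\ms P(\Sigma)$ just constructed.

\subsection{The twistor lines meeting the base curve}
Choose the coordinates on $C$ with $z_{j+k}=\ol{\sigma^*z_j}$, and put $R_j(\lambda)=\Per f_j$ near $I_j$. For $\lambda\in I_j$, the twistor lines in $S_\lambda$ meet $C_j$ in the circle $|z_j|^2=R_j(\lambda)$.

\begin{proposition}\label{prop:mono}
On $I_j$ we have $d\log R_j\le-dH_j<0$.
\end{proposition}

\begin{proof}
The class $f_j$ is orthogonal to the $\alpha_i-\alpha_{i'}$, and $f_j\cdot\rho_p=r_p(v_j)/\pi$. So $f_j=\sum n_p\rho_p+\sum q_lC_l$ with rational coefficients, where $\sum n_pr_p=-\langle v_j,\cdot\rangle/\pi$. The $q_l$ do not depend on the model. By \eqref{per},
$$d\log\Per f_j=\pi^{-1}\langle v_j,d\Phi\rangle+\textstyle\sum_lq_l\,d\log\Per(E_l|_{S_\lambda}).$$
The last sum is a holomorphic 1-form on $\CP^1$ minus the corners. By Proposition \ref{prop:corner} it has simple poles at the corners, with the same residues as $-dH_j-\pi^{-1}\langle v_j,d\Phi_0\rangle$. So the two forms agree, and
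$$d\log R_j=\pi^{-1}\langle v_j,d(\Phi-\Phi_0)\rangle-dH_j .$$
Now apply Proposition \ref{prop:adm} (iii).
\end{proof}

\section{Deformations of the twistor spaces}

The following vanishing is due to Campana \cite{C91}. We include the short proof.

\begin{lemma}\label{lem:van}
Let $Z$ be a Moishezon twistor space on $n\CP^2$ and $S\in|F|$ a real irreducible member. Then $H^2(\Theta_Z(-S))=0$ and $h^1(\Theta_Z(-S))\ge n$.
\end{lemma}

\begin{proof}
The dual of $H^2(\Theta_Z(-S))$ is $H^1(\Omega^1_Z(-S))$. Since $H^0(\Omega^1_Z|_S)=0$, this is the kernel of $H^1(\Omega^1_Z)\to H^1(\Omega^1_Z|_S)$. The kernel vanishes, by the Hodge decomposition on $Z$ and the injectivity of $H^2(Z,\CC)\to H^2(S,\CC)$. Also $H^3(\Theta_Z(-S))=0$. Finally $\chi(\Theta_Z)=15-7n$, $\chi(\Theta_S)=6-4n$ and $\chi(K_S^{-1})=9-2n$. So $\chi(\Theta_Z(-S))=-n$.
\end{proof}

Consequently the deformations of the pair $(Z,S)$ are unobstructed, and they map submersively to those of $S$ \cite{Hor}. Small real deformations of $Z$ are again twistor spaces, by the stability of twistor lines.

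\begin{proposition}\label{prop:exist}
For every fan $\Sigma$, some point of $\ms P(\Sigma)$ is realized.
\end{proposition}

\begin{proof}
Starting from the toric surface of $\Sigma$, blow up three times a node on $C_1$ and once a node on $C_b$, and do the same on the opposite curves. We get a centrally symmetric toric surface $S'$ with $2(n+2)$ boundary components. By \cite{J,F00}, $S'$ is a member of the invariant pencil in $|F|$ on a Moishezon twistor space over $n\CP^2$. We choose a real member whose twistor lines meet $C_1$. Move the eight centers off the nodes along $C_1,\ol C_1,C_b,\ol C_b$, symmetrically under $\sigma$. By Lemma \ref{lem:van} this deformation extends to a real deformation of the twistor space. The deformed member has an adapted model with fan $\Sigma$.
\end{proof}

\begin{proposition}\label{prop:open}
The set of realized points is open in $\ms P(\Sigma)$.
\end{proposition}

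\begin{proof}
Let $Z$ realize a point, and fix $\lambda_*\in I_1$ and $S=S_{\lambda_*}$. We have $H^0(\Theta_S)=0$. Take the deformations of $(Z,S)$ which lie over the six-dimensional family $S(t,\varphi)$. By Lemma \ref{lem:van} the real ones form a manifold of dimension at least $n+6$. Add the two parameters for the choice of a coordinate $\lambda$ with $\lambda(S)=\lambda_*$. The construction of Section 4 gives an analytic map from this manifold, of dimension at least $n+8$, to $\ms P(\Sigma)$. It suffices to show that this map is an immersion.

Take a tangent vector in the kernel. It does not move $(t,\Phi(\lambda_*))$, so it has no component along the six-dimensional family. The equation \eqref{main} and the toric models at the corners are constant to first order. Outside an analytic subset of $Z$ of dimension one, the functions $(\lambda,x,y,w)$ and the toric coordinates embed $Z$ locally into the smooth part of these models. So the Kodaira--Spencer class in $H^1(\Theta_Z(-\log S))$ vanishes outside a curve. By Hartogs' theorem it vanishes on $Z$. What remains is an infinitesimal change of the coordinate $\lambda$. It fixes $\lambda_*$ and at least two corners, so it is zero.
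\end{proof}

\section{Construction of the twistor spaces from the equations}

\subsection{An interior estimate}

\begin{lemma}\label{lem:est}
Let $\ms K$ be a compact subset of a complex surface. Near $\ms K$, let $h$ be a holomorphic immersion into $\CC^3$, $\Omega$ a nowhere vanishing holomorphic 2-form, and $\omega$ a scalar-flat K\"ahler form. Put $\vartheta=\log(\omega^2/\Omega\wedge\ol\Omega)$ and $T=|\partial h|^2_\omega$. Then $|\vartheta|$, $|\partial\vartheta|_\omega$ and $T$ are bounded on $\ms K$ in terms of their bounds on $\partial\ms K$ and of $\max_{\ms K}|h|$.
\end{lemma}

\begin{proof}
Write $\square=g^{a\ol b}\partial_a\partial_{\ol b}$. We have ${\rm Ric}_{a\ol b}=-\vartheta_{a\ol b}$ and $\square\vartheta=0$, so $\vartheta$ is bounded. In a unitary frame the Bochner formula reads
$$\square|\partial\vartheta|^2=|\vartheta_{ab}|^2+|\vartheta_{a\ol b}|^2-\vartheta_{a\ol b}\vartheta_{\ol a}\vartheta_b .$$
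The last term cancels when we multiply by $e^{\vartheta/2}$:
\begin{equation}\label{CC}
\square\big(e^{\vartheta/2}|\partial\vartheta|^2\big)=e^{\vartheta/2}\Big(\big|\vartheta_{ab}+\tfrac12\vartheta_a\vartheta_b\big|^2+|{\rm Ric}|^2\Big).
\end{equation}
So $|\partial\vartheta|$ is bounded. The Chern--Lu inequality gives $\square\log T\ge-|{\rm Ric}|$, and $\square|h|^2=T$. Hence
$$\square\big(\log T+e^{\vartheta/2}|\partial\vartheta|^2+|h|^2\big)\ge T+e^{\vartheta/2}|{\rm Ric}|^2-|{\rm Ric}|\ge T-\tfrac14e^{-\vartheta/2}.$$
At an interior maximum of the function on the left we have $T\le e^{-\vartheta/2}/4$. This bounds $T$ on $\ms K$.
\end{proof}

\subsection{Closedness}

\begin{proposition}\label{prop:closed}
Let twistor spaces $Z_\nu\to M_\nu$ realize points $\mathfrak p_\nu$ converging to $\mathfrak p\in\ms P(\Sigma)$. If the general fiber of the threefold of $\mathfrak p$ is smooth, then $\mathfrak p$ is realized.
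\end{proposition}

\begin{proof}
We pass to subsequences freely. Let $\ms B$ be a small complexification of a neighborhood of $\mathfrak p$.

\emph{Step 1: a partial model.} For $\beta\in\ms B$ we build a noncompact threefold $\hat N_\beta$ over $\CP^1$, containing compact divisors $E_j$. There are two kinds of pieces.

(a) Away from the corners, compactify the surfaces \eqref{main} as double planes, and blow up nodes at infinity as prescribed by $\Sigma$. We take a neighborhood of the resulting cycle. It is smooth by \eqref{normal}.

(b) Over finitely many small disks covering $\RP^1$, the boundary lifts of $\Phi$ define the families $S(t,\Phi(\lambda))$, and at the corners the blown-up toric threefolds of Proposition \ref{prop:corner}. For real $\beta$, call the double curves $L_l$ and the real fibers of class $f_j$ over $I_j$ the \emph{boundary lines}. By (A2) they avoid the centers. We take a neighborhood of the $E_j$ and of the boundary lines of $\mathfrak p$. Colliding centers cause no difficulty, since near the strict transform of $E_1$ we have the coordinates $(\lambda,X,Y/A)$, and similarly for $\ol E_1$.

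The pieces are glued by \eqref{xy} and \eqref{elem}. We obtain a smooth holomorphic family over $\ms B$ with a real structure. For $\beta=\mathfrak p_\nu$, Section 4 identifies a neighborhood of the $E_j$ and the boundary lines with such a neighborhood in $\hat Z_\nu$. We claim nothing about the size of this neighborhood.

\emph{Step 2: contraction.} Each $E_j$ is fibered over $\CP^1$ by rational curves. It has two disjoint sections, cut out by $E_{j\pm1}$, and singular fibers only over the corners. These curves and all their intersection numbers are independent of $\beta$.

For $\beta=\mathfrak p_\nu$, the function $z_j$ on $E_j$ has disjoint zero and polar divisors, supported on the two sections and the fibers over the corners. Since $E_j$ is rational, the same two divisors define a morphism $z_j:E_j\to\CP^1$ for every $\beta$. Its other fibers are sections over the $\lambda$-line. So the configuration needed to reverse the blowups $\hat Z_\nu\to Z_\nu$ is present for all $\beta$: at each stage the divisor to be contracted is a $\CP^1$-bundle with normal degree $-1$ on the fibers.

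By the Fujiki--Nakano criterion \cite{FN}, applied to the total space over $\ms B$, we obtain a smooth family $N_\beta$. Each $N_\beta$ contains a cycle $C$, which is the base curve of the pencil given by $\lambda$.

\emph{Step 3: the boundary lines of $N_{\mathfrak p}$.} They are smooth real rational curves without real points. We claim that their normal bundle is $\ms O(1)^{\oplus2}$. For $L_l$ this holds because it is the transversal intersection of $D_l$ and $\ol D_l$, with self-intersection one in each, just as for $\mathfrak p_\nu$.

Let $L$ be a boundary line over $I_j$. The functions $R_j$ are defined on $N_\beta$ and vary analytically with $\beta$, so Proposition \ref{prop:mono} holds for $\mathfrak p$ by continuity. In $\hat N_{\mathfrak p}$ the line $L$ is a level set of $(\lambda,\xi)$, where $\xi$ is a torus monomial. Its normal bundle there is trivial, so in $N_{\mathfrak p}$ it has degree two. We have
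$$z_j=\xi\,q(\lambda)\ \text{ on }E_j,\qquad z_{j+k}=R_j(\lambda)/(\xi\,q(\lambda))\ \text{ on }E_{j+k}$$
for a unit $q$. A section of the conormal bundle of $L$ in $N_{\mathfrak p}$ pulls back to a constant combination of $d\lambda$ and $d\xi$. It annihilates the contracted directions at both ends of $L$. So it is proportional both to $d\log(\xi q)$ and to $d\log(\xi q)-d\log R_j$. Since $dR_j\ne0$, it is zero. This proves the claim.

Moreover, by Proposition \ref{prop:mono}, $R_j$ maps $I_j$ onto $(0,\infty)$. So every point of $C$ lies on a boundary line.

\emph{Step 4: convergence near the boundary lines.} Let $L$ be a boundary line of $N_{\mathfrak p}$. By \cite{Ko,AHS}, for real $\beta$ near $\mathfrak p$ the real deformations of $L$ in $N_\beta$ are parametrized by a fixed 4-ball $U_L$. They foliate a neighborhood of $L$, and they define a self-dual conformal structure on $U_L$ which is analytic, also in $\beta$.

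Fix $\lambda_*\in I_1$ such that the fiber of \eqref{main} for $\mathfrak p$ is smooth. The members $S_\nu\subset Z_\nu$ over $\lambda_*$ converge smoothly to $S_\infty=S(t,\Phi(\lambda_*))$. Let $S_\nu^+=\{|X|<1\}$, and let $\Gamma\subset M_\nu$ be the circle of twistor lines contained in $S_\nu$. Every other twistor line meets $S_\nu$ transversally in two conjugate points. So the twistor projection identifies $S_\nu^+$ with $M_\nu\setminus\Gamma$. By Pontecorvo \cite{Po}, over an open set where a real member of $|F|$ consists of two disjoint conjugate sections, the conformal class contains a scalar-flat K\"ahler metric. Let $\omega_\nu$ be this metric on $S_\nu^+$.

In the same way, intersecting with the fiber over $\lambda_*$ embeds $U_L\setminus\Gamma$ in $S_\nu^+$ for $\beta=\mathfrak p_\nu$. Now $U_L$ contains a boundary line of $\mathfrak p_\nu$, and near it the curves of $U_L$ are the twistor lines of $Z_\nu$, by Step 1. So the conformal structure of $U_L$ agrees with that of $M_\nu$ on an open set. Both are analytic and $U_L\setminus\Gamma$ is connected, so they agree everywhere. Thus the $U_L$ are charts of $M_\nu$ in which the conformal structures converge smoothly.

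By Step 3 and compactness, finitely many $U_L$ cover $\Gamma$ and a neighborhood of $C\cap S_\nu^+$. So there is a compact set $\ms K\subset S_\infty^+\setminus C$ such that these charts cover everything outside the interior of $\ms K$. Their union, with $\Gamma$ removed, is connected. The K\"ahler metric in a conformal class is obtained by integrating the Lee form. Hence, after normalizing at one point, the $\omega_\nu$ converge smoothly near $\partial\ms K$.

\emph{Step 5: convergence in the interior.} Apply Lemma \ref{lem:est} with $h=(x,y,w)$ and $\Omega=dX\wedge dY/XY$. By the choice of $\lambda_*$, the map $h$ embeds $S_\nu\setminus C$, and these embeddings converge. The bound on $T$ bounds $\omega_\nu$ below by a fixed metric. The bound on $\vartheta$ then bounds it above, and $\vartheta$ is uniformly Lipschitz.

Local potentials therefore have bounded Laplacian, and they solve complex Monge--Amp\`ere equations whose right-hand sides are uniformly positive and H\"older. For such solutions Wang \cite[Theorem 1.1]{W} proved interior $C^{2,\alpha}$ bounds. The equation $\square\vartheta=0$ and Schauder estimates then bound all derivatives. So the $\omega_\nu$ converge smoothly on $\ms K$.

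\emph{Step 6: the limit.} The conformal manifolds $M_\nu$ now converge smoothly to a self-dual structure on $n\CP^2$. Let $Z_\infty$ be its twistor space. It contains $S_\infty$ as a real member of $|F|$. Indeed, off $\Gamma$ this member is given by the limit complex structure on $S_\infty^+$ and its conjugate, and near $\Gamma$ it is given by $N_{\mathfrak p}$. So $Z_\infty$ is of generic double solid type with fan $\Sigma$.

For large $\nu$ the pair $(Z_\nu,S_\nu)$ belongs to the family through $(Z_\infty,S_\infty)$ used in Proposition \ref{prop:open}, and it tends to the central member. The coordinates $\lambda$ converge to a coordinate on the pencil of $Z_\infty$, as we see near $\Gamma$. Hence $Z_\infty$ realizes $\lim\mathfrak p_\nu=\mathfrak p$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm} (ii)]
The set of points of $\ms P(\Sigma)$ with smooth general fiber is connected, since by (iii) it contains the connected dense simple locus. The realized points form a nonempty, open and closed subset of it, by (i) and Propositions \ref{prop:exist}, \ref{prop:open} and \ref{prop:closed}. So all its points are realized.

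Suppose two twistor spaces realize the same point. They have the same member $S_{\lambda_*}$, and by Steps 1 and 2 they have isomorphic neighborhoods of the twistor lines in it. So their conformal structures agree near $\Gamma$. By analyticity they agree on the connected surface $S_{\lambda_*}^+$. Hence the twistor spaces are isomorphic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $k=2$. If the general fiber is smooth, a general member over $I_2$ has distinct centers, and it is the real surface of \cite[\S2]{H10}. So the two classes of twistor spaces coincide.

At one corner all $m_\mu$ have order $1/2$, and at the other they have order $-1/2$. So the $\chi_i$ have at most simple poles and $\chi_4$ has at most double poles. At the first corner, $X$ and $Y$ have orders $1/2$ and $1$ along the component which contains $C_1$ and $C_2$. By \eqref{xy}, $x$ and $y$ have at most simple poles along this component. The same holds along its conjugate by the real structure, and at the other corner by the symmetry $(Y,\varphi)\mapsto(1/Y,-\varphi)$.

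Let $z_0\in H^0(2F)$ define the sum of the two reducible members. Then $z_0$, $z_0\lambda^{\pm1}$, $z_0x$ and $z_0y$ are independent sections of $2F$. They form a basis, since $h^0(2F)=5$ by \cite[Proposition 3.2]{H10}. So \eqref{main} describes the anticanonical map, and the assertion follows from Theorem \ref{thm}.
\end{proof}

When $t_1^2\ne t_2^2$ we can take $h_1,h_2$ as the last two homogeneous coordinates. This recovers \eqref{honda}, with $f=-4h_3$.

\end{document}
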